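\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\vol}{\operatorname{vol}}

\title{Polynomial discriminants and indices of\\ cyclotomic period equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The period equation of degree $e$ attached to a prime $p=ef+1$ has field
discriminant $\Delta=\pm p^{e-1}$ and polynomial discriminant $D=k^2\Delta$.
We determine the growth of $D$ for every fixed $f\geq3$:
$\log|D|\sim M_fe^2$, where $M_f\geq7\zeta(3)/(2\pi^2)$ is a Mahler measure.
We also show that no change of generator makes the index $k$ small.
For all $e\geq4$ and $f\geq3$, every integral generator of the field has $k\geq2$ and
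$\log k\geq\frac18e\log e-O(e)$. This proves, in a quantitative form, Gallas's
conjecture on monogenic period equations. The same bound strengthens
M.-N.~Gras's theorem on cyclic fields of prime degree.
For almost all $p$, every such index is at least a fixed power of $|\Delta|$,
provided $e\neq4,6$.

\medskip\noindent
{\it Keywords:} Gaussian periods; Minimal index; Mahler measure; Quadratic map.

\noindent PACS No.: 02.10.De
\end{abstract}

\section{Introduction}

Gallas \cite{ga1} observed that several orbits and orbital clusters of the
quadratic map $x_{t+1}=2-x_t^2$ are described, after $x\mapsto-x$, by the
period equations of Gauss. Two examples are
\begin{alignat*}{2}
 &x^3+x^2-2x-1, &\qquad D&=\Delta=7^2,\\
 &x^5+x^4-4x^3-3x^2+3x+1, &\qquad D&=\Delta=11^4,
\end{alignat*}
where $D$ is the discriminant of the polynomial and $\Delta$ that of its field.
His main formula, which also follows from the conductor--discriminant formula,
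gives $\Delta=\pm p^{e-1}$ with an explicit sign for the equation of degree $e$
attached to a prime $p=ef+1$. It yields the index $k$ in $D=k^2\Delta$ once $D$
has been computed, but it does not predict the size of $D$ or $k$.

His tables show how different these sizes can be. In degree $39$, the prime $p=79$ gives
$D=\Delta$, a number of $73$ digits. For the next prime, $p=157$, $\Delta$ has
$84$ digits while $D$ has $310$. From further computations, up to degree $250$, he
conjectured \cite{ga2} that for $e\geq4$ the equality $D=\Delta$ occurs
only when $f=1$ or $f=2$.

Our aim is to explain this jump and to measure it. We prove three results.
Theorem \ref{th:D} is an asymptotic expression for $D$ itself,
Eq.~(\ref{eq:D}), valid for each fixed $f\geq3$. It shows that $\log k$ has order $e^2$,
whereas $\log|\Delta|$ has order $e\log e$.
Theorem \ref{th:gap} is uniform in $f$ and concerns \emph{every} integral generator of
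the field. For $e\geq4$, either $f\leq2$, or all generators have $\log k\geq c\,e\log e$.
The conjecture of Ref.~\cite{ga2} is a special case.
Theorem \ref{th:power} bounds the index from below by a power of $|\Delta|$.

Section \ref{sec:what} fixes the notation and recalls earlier work, and
Section \ref{sec:cong} sets up a congruence for the factors of $k$.
The theorems are stated and proved in Section \ref{sec:res}, which ends with
applications to fields of prime degree and to the quadratic map.
All numerical examples are quoted from Ref.~\cite{ga1}.

\section{What is the index of a period equation?}\label{sec:what}

Let $p=ef+1$ be prime, with $e\geq2$, and write $\zeta_n=\exp(2\pi i/n)$.
The letter $e$ always denotes a degree. Let $\Gamma$ and $H$ be the subgroups of
$\F_p^*$ of orders $f$ and $e$. The periods and the period equation are
\[
 \eta(a)=\sum_{\gamma\in\Gamma}\zeta_p^{a\gamma},\qquad
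 \psi_e(x)=\prod_{a\in\F_p^*/\Gamma}\bigl(x-\eta(a)\bigr).
\]
The $e$ roots are distinct, and each generates the subfield $K$ of degree $e$ of
$\Q(\zeta_p)$. We call $K$ a \emph{period field}.

For an algebraic integer $\theta$ generating a number field $K$, put
$k(\theta)=[\mathcal O_K:\Z[\theta]]$. Its minimal polynomial has discriminant
$k(\theta)^2\Delta$. The \emph{minimal index} is
\[
 m(K)=\min_\theta k(\theta),
\]
and $K$ is \emph{monogenic} if $m(K)=1$. It is classical that $\zeta_n$ and
$\zeta_n+\zeta_n^{-1}$ have index one \cite{was}. Hence $k=1$ for the period
equations with $f\leq2$.

M.-N.~Gras \cite{gr1} proved that a cyclic field of prime degree $e\geq5$ has
$m(K)>1$ unless it is a real cyclotomic field. She also obtained necessary
conditions for monogeneity of other abelian fields, with finiteness results in degrees
prime to $6$ \cite{gr2}. Fields of large minimal index have been exhibited in
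special families \cite{dk,tw,smi}. We know of no earlier lower bound that grows
with the degree and holds for all period fields with $f\geq3$.

Formulas for $D$ exist in small degrees, for instance $e=6$ \cite{ll}.
For growing degree, the closest work concerns the norm of a period.
Habegger \cite{hab2} found its asymptotics for fixed odd prime $f$, a case of a
conjecture of Myerson. Dimitrov and Habegger \cite{dh} treat norms of values of
``essentially atoral'' polynomials at torsion points, a condition which restricts
the zeros on the unit torus. The polynomial that governs $D$ vanishes on a real
hypersurface of the torus when $f$ is even, and our argument needs no such condition.

Below, $c$ and $C$ denote positive absolute constants, not always the same.

\section{The congruence behind the index}\label{sec:cong}

Let $K$ be a period field or a cyclic field of prime degree. Let $e$ be its degree,
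$G$ its Galois group, and $N$ the norm to $\Q$. For $\sigma\neq1$ in $G$, the ideal
$\mathfrak a$ generated by all $x-\sigma x$, $x\in\mathcal O_K$, does not depend on
$\sigma$. In a period field it is the prime above $p$, since $p$ is totally and tamely
ramified and no other prime ramifies. In prime degree the reason is that each $\sigma\ne1$
generates $G$. Hilbert's formula for the different gives $|\Delta|=(N\mathfrak a)^{e-1}$.
For an integral generator $\theta$ we therefore have
\begin{equation}\label{eq:fact}
 k(\theta)^2=\prod_{\sigma\neq1}|\nu(\sigma)|,\qquad
 \nu(\sigma)=\frac{N(\theta-\sigma\theta)}{N\mathfrak a}\in\Z\setminus\{0\},
 \qquad |\nu(\sigma^{-1})|=|\nu(\sigma)|.
\end{equation}
The idea of reducing such norms at a ramified prime is due to Gras \cite{gr1,gr2}.

\begin{lemma}\label{le:cong}
Let the prime $p=ef+1$ be totally ramified in $K$. One can identify $G$ with $H$ so
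that, for each $\theta$, there is $u\in\F_p$ with
\begin{equation}\label{eq:cong}
 \nu(h)\equiv u\,(1-h)^e\pmod p\qquad(h\in H,\ h\neq1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be the prime above $p$ and take $\varpi\in\mathfrak p\setminus\mathfrak p^2$.
The ramification is tame, so $\sigma\mapsto h=\sigma\varpi/\varpi\bmod\mathfrak p$ is an
isomorphism from $G$ to $H$. Both $N\varpi$ and $N\mathfrak a$ are divisible by $p$
exactly once. Write $\theta\equiv a+b\varpi\pmod{\mathfrak p^2}$ with $a,b\in\Z$. Then
$(\theta-\sigma\theta)/\varpi$ and all its conjugates are congruent to $b(1-h)$ modulo
$\mathfrak p$. Taking norms gives Eq.~(\ref{eq:cong}) with $u=b^eN\varpi/N\mathfrak a$.
\end{proof}

The residues $(1-h)^e$ lie in $\Gamma$. The next two lemmas show that they are spread
over many elements, and that a coset of $\Gamma$ cannot contain many small integers.
For $Y\subset\Gamma$ put
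\[
 R(Y)=\#\{h\in H\setminus\{1\}:(1-h)^e\in Y\}.
\]

\begin{lemma}\label{le:count}
If $|Y|=t\geq1$, then $R(Y)\leq t(e-1)/f+C(et)^{2/3}$.
\end{lemma}

\begin{proof}
Heath-Brown and Konyagin \cite[Lemma 5]{hbk} proved the following by Stepanov's method.
If $y_1,\dots,y_t\in\F_p^*$ lie in distinct cosets of $H$ and $e^4t<p^3$, then
\[
 \sum_{i=1}^t\#\{x\in H:x-y_i\in H\}\leq C(et)^{2/3}.
\]
Choose the $y_i$ with $Y=\{y_i^e\}$. The substitution $h=1-y_i/x$ shows that the left side is $R(Y)$.

Now suppose $e^4t\geq p^3$. The indicator function of $H$ is the average of
$\chi'(x^e)$ over the characters $\chi'$ of $\Gamma$. So for a character $\chi\neq1$ of $\Gamma$, the sum
$\sum_{h\neq1}\chi((1-h)^e)$ is an average of Jacobi sums, each of modulus at most $\sqrt p$.
Parseval's identity gives
\[
 \sum_{\gamma\in\Gamma}\Bigl(R(\{\gamma\})-\frac{e-1}{f}\Bigr)^2\leq p .
\]
By Cauchy--Schwarz, $R(Y)\leq t(e-1)/f+\sqrt{tp}$. In this range $\sqrt{tp}\leq(et)^{2/3}$.
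\end{proof}

Put $g=f$ for odd $f$ and $g=f/2$ for even $f$. The group $\pm\Gamma$ has order $2g$, so each
of its cosets has exactly $g$ representatives in $(0,p/2)$. Note that $g\geq2$ when $f\geq3$.

\begin{lemma}\label{le:prod}
If $a_1<\dots<a_g$ are these representatives for one coset, then
$a_1\cdots a_g\geq(p/2)^{(g-1)/2}$.
\end{lemma}

\begin{proof}
Let $2\leq i\leq g$ and $j=g+2-i$. The $g+1$ integers
\[
 a_1a_1<a_1a_2<\dots<a_1a_j<a_2a_j<\dots<a_ia_j
\]
lie in a single coset of $\pm\Gamma$, so $a_ia_j>p/2$. Multiply these inequalities over $i$.
\end{proof}

\section{Results}\label{sec:res}

\subsection{An expression for the polynomial discriminant}

Fix $f\geq3$ and put $d=\varphi(f)\geq2$. Let $v_j\in\Z^d$ be the coordinate vector of
$\zeta_f^j$ in the basis $1,\zeta_f,\dots,\zeta_f^{d-1}$. Define
\[
 P(z)=\sum_{j=0}^{f-1}z^{v_j},\qquad Q(z,w)=P(z)-P(w),\qquad M_f=\int\log|Q|,
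\]
where the integral is the mean over the unit torus of dimension $2d$.
The Laurent polynomial $P$ is the one used by Duke, Garcia and Lutz \cite{dgl} to describe
the distribution of the periods.

\begin{theorem}\label{th:D}
For fixed $f\geq3$ and primes $p=ef+1$, the discriminant $D$ and the index $k$ of $\psi_e$ satisfy
\begin{equation}\label{eq:D}
 \log|D|=M_f\,e^2+O_f\bigl(e^{2-1/d}\log e\bigr),\qquad
 \log k=\tfrac12M_f\,e^2+O_f\bigl(e^{2-1/d}\log e\bigr).
\end{equation}
Moreover $M_f\geq7\zeta(3)/(2\pi^2)=0.426\ldots$, with equality for $f=4$.
\end{theorem}

For $f=4$ and $e=25,27,39$, the main term corresponds to about $116$, $135$ and $282$ digits.
The discriminants in Ref.~\cite{ga1} have $134$, $159$ and $310$ digits.

The difficulty is that two periods might be extremely close. We control this with the
following theorem of Habegger \cite[Theorem 2 in the arXiv version]{hab1}.
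Let $X\subset\R^n$ be closed and definable in the structure $\R_{\rm an}$ of restricted
analytic functions. Let $X^{\rm alg}$ be the union of its connected semialgebraic subsets of
positive dimension, and let $\varepsilon>0$. Then there is $\vartheta\in(0,1]$ such that, for
$\mu\geq1/\vartheta$ and $T\geq1$, only $O_{X,\varepsilon}(T^\varepsilon)$ rational points of height
at most $T$ lie within $T^{-\mu}$ of $X$ but not within $T^{-\vartheta\mu}$ of $X^{\rm alg}$.
The next lemma adapts his application of this theorem to sums of roots of unity.

\begin{lemma}\label{le:small}
Given $n\geq1$ and $\varepsilon>0$, there is $\lambda\geq1$ with the following property.
For each odd prime $p$ there is $E\subset\F_p$, with $|E|\ll_{n,\varepsilon}p^\varepsilon$, such
that whenever $a_1,\dots,a_s\in\F_p$ are distinct, $1\le s\leq n$, and
\[
 |\pm\zeta_p^{a_1}\pm\dots\pm\zeta_p^{a_s}|<p^{-\lambda},
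\]
each index belongs to a set $J$ of at least three indices with $a_i-a_j\in E$ for all $i,j\in J$.
\end{lemma}

\begin{proof}
Sums with $s\leq2$ have modulus at least $2/p$, so $\lambda=1$ works for $n\leq2$.
Let $n\geq3$, and let $\lambda'$ and $E'$ work for $n-1$. We take $\lambda\geq\lambda'+1$ and
$E\supset E'$, so only $s=n$ remains. We may fix the signs $\epsilon_i$. We may also assume that $p$ is
large, since $E=\F_p$ serves for bounded $p$. Put $x_n=0$ and
\[
 X=\Bigl\{x\in[0,1]^{n-1}:\ \sum_{j=1}^n\epsilon_j\exp(2\pi ix_j)=0\Bigr\}.
\]

At every point of $X^{\rm alg}$ a nonempty proper subsum vanishes. Indeed, such a point
is the endpoint of a nonconstant semialgebraic arc $x(t)$ in $X$, analytic away from its endpoints.
Put $i$ and $j$ in the same class when $x_i(t)-x_j(t)$ is constant. There are at least two classes.
Exponentials of algebraic functions with pairwise nonconstant differences are linearly
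independent over $\mathbb C$ \cite{ax}. So the subsum over each class vanishes along the arc, and
by continuity at its endpoint.

A small sum gives a point $q\in[0,1)^{n-1}$ of height at most $p$, with
$q_j\equiv(a_j-a_n)/p\pmod1$. Take $\mu=(\lambda'+1)/\vartheta$. By the \L ojasiewicz inequality,
$q$ is within $p^{-\mu}$ of $X$ if $\lambda$ is large enough. Apart from $O(p^\varepsilon)$
exceptions, $q$ is then within $p^{-\lambda'-1}$ of $X^{\rm alg}$.

For each exception, put all the differences $a_i-a_j$ into $E$ and take $J=\{1,\dots,n\}$.
In the other cases a proper subsum and its complement are both $O(p^{-\lambda'-1})$.
They are thus smaller than $p^{-\lambda'}$, and the induction hypothesis applies to each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Implied constants may depend on $f$. Call $(a,b)\in\F_p^2$ \emph{proper} if $ab\neq0$ and
$a\Gamma\neq b\Gamma$. Then
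\begin{equation}\label{eq:sum}
 f^2\log|D|=\sum_{(a,b)\ \rm proper}\log|\eta(a)-\eta(b)|.
\end{equation}

\emph{Close pairs.}
Apply Lemma \ref{le:small} with $n=2f$ and $\varepsilon=1/8$, and put $L=p^{-\lambda}$.
We remain free to enlarge $\lambda$. Let
\[
 E_1=\{x/(\gamma-\gamma'):x\in E,\ \gamma,\gamma'\in\Gamma,\ \gamma\neq\gamma'\}.
\]
Suppose that $(a,b)$ is proper and $|\eta(a)-\eta(b)|<L$. The $2f$ exponents in this difference
are distinct. Take a set $J$ containing the index of the exponent $a$. If $J$ involves two exponents from
$a\Gamma$, then $a\in E_1$. Otherwise it involves two from $b\Gamma$, so $b\in E_1$ and
$a\in E+\Gamma E_1$.

Thus $a$ has $O(p^{1/4})$ possible values, and by symmetry so has $b$. The number
$\eta(a)-\eta(b)$ is a nonzero integer of $K$ with conjugates of modulus at most $2f$, so its
modulus is at least $(2f)^{-e}$. Replacing $|\eta(a)-\eta(b)|$ by $L$ for all close pairs
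therefore changes Eq.~(\ref{eq:sum}) by $O(p^{3/2})$. There are only $O(p)$ improper pairs, and so
\begin{equation}\label{eq:trunc}
 f^2\log|D|=\sum_{a,b\in\F_p}\log\max\bigl(|\eta(a)-\eta(b)|,L\bigr)+O(p^{3/2}).
\end{equation}

\emph{The truncated sum.}
Regard $P$ and $Q$ as periodic functions on $\R^d$ and $\R^{2d}$, through $z_j=\exp(2\pi ix_j)$.
Let $\gamma$ generate $\Gamma$. The map $\zeta_f\mapsto\gamma$ is a homomorphism from $\Z[\zeta_f]$
onto $\F_p$, with kernel $\mathfrak q$, say. Hence
\[
 \eta(a)=P(a\mathbf x),\qquad \mathbf x=p^{-1}(1,\gamma,\dots,\gamma^{d-1}).
\]
The lattice $\Lambda=\Z^d+\Z\mathbf x$ has covolume $1/p$ and is dual to $\mathfrak q$.
The trace form identifies it with $(\mathfrak q\mathfrak d)^{-1}$, where $\mathfrak d$ is the
different of $\Q(\zeta_f)$. Nonzero elements of this ideal have norm $\gg1/p$, so nonzero
vectors of $\Lambda$ have length $\gg p^{-1/d}$.

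The sets $Z_t=\{x\in[0,1)^{2d}:|Q(x)|\leq t\}$ form a family definable in $\R_{\rm an}$.
For a definable family of subsets of the unit cube of $\R^n$, Barroero and Widmer \cite{bw}
show that the number of points of a lattice in $Z_t$ is $\vol(Z_t)$ divided by the covolume,
up to an error $O(1+\ell^{1-n})$. Here $\ell$ is the length of a shortest nonzero lattice vector, and the constant
depends only on the family. Applied to $\Lambda\times\Lambda$, this gives
\[
 \#\{(a,b)\in\F_p^2:|\eta(a)-\eta(b)|\leq t\}=p^2\vol(Z_t)+O(p^{2-1/d})
\]
uniformly in $t$. Integrate against $dt/t$ over $[L,2f]$. Since $|Q|\leq2f$, the sum in
Eq.~(\ref{eq:trunc}) equals
\[
 p^2\int\log\max(|Q|,L)+O(p^{2-1/d}\log p).
\]

For any nonzero Laurent polynomial $Q$, some power $|Q|^{-\kappa}$ with $\kappa>0$ is integrable on the torus.
To see this, factor $Q$ in its last variable. H\"older's inequality and the uniform bound for the mean of
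$|z-\alpha|^{-1/2}$ on $|z|=1$ reduce the claim to the leading coefficient, which has fewer variables.
Hence $\vol(Z_t)\ll t^\kappa$, and
\[
 0\leq\int\log\max(|Q|,L)-M_f=\int_0^L\vol(Z_t)\,\frac{dt}{t}\ll p^{-\kappa\lambda}.
\]
Taking $\lambda\geq1/\kappa$ proves the first formula in Eq.~(\ref{eq:D}). The second follows
because $\log|\Delta|=O(e\log e)$.

\emph{The constant.}
We use Smyth's method of passing to a face of the Newton polytope, and his evaluation
$\int\log|1+x+y+z|=7\zeta(3)/(2\pi^2)$ \cite{smy}.
The $v_j$ span $\R^d$ and sum to zero, so the origin is interior to their convex hull.
They lie on an ellipsoid, because $\operatorname{Tr}(\alpha\bar\alpha)$ is constant on roots of unity.
An edge $[v,v']$ of the hull therefore contains no other $v_j$.

Choose an integral linear form $l=(l_1,\dots,l_d)$ whose maximum on the hull is attained exactly
on this edge. The maximum is positive, so $v$ and $v'$ are linearly independent.
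The substitution $z_i\mapsto t^{l_i}z_i$, $w_i\mapsto t^{l_i}w_i$ with $|t|=1$ preserves $M_f$, and the
leading coefficient in $t$ is $z^v+z^{v'}-w^v-w^{v'}$. These four monomials are independent and
uniformly distributed on the circle. Jensen's formula in $t$ gives $M_f\geq7\zeta(3)/(2\pi^2)$.

For $f=4$ we have $Q=S+\bar S$ on the torus, with $S=z_1+z_2-w_1-w_2$. Multiply all four variables by $t$.
The mean of $\log|tS+t^{-1}\bar S|$ over $|t|=1$ is $\log|S|$, so equality holds.
\end{proof}

\subsection{A general lower bound for the index}

Theorem \ref{th:D} leaves open the possibility that another generator has a small index.
It also says nothing when $f$ grows. The following bound covers both situations.

\begin{theorem}\label{th:gap}
Let $K$ be a period field with $e\geq4$ and $f\geq3$. Then $m(K)\geq2$ and
\begin{equation}\label{eq:gap}
 \log m(K)\ \geq\ \frac14\Bigl(1-\frac1g\Bigr)e\log e-Ce\ \geq\ \frac18\,e\log e-Ce .
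\end{equation}
Consequently $\log m(K)\geq c\,e\log e$. In particular, a period field or a period equation of
degree $e\geq4$ is monogenic if and only if $p=e+1$ or $p=2e+1$.
\end{theorem}

\begin{proof}
Let $k=k(\theta)$ for an integral generator $\theta$. If $u=0$ in Eq.~(\ref{eq:cong}), then
$k^2\geq p^{e-1}$ and both bounds hold. Assume $u\neq0$.

\emph{The index is not one.}
If $k=1$, all $\nu(h)$ are $\pm1$, so $(1-h)^{2e}=u^{-2}$ for $h\in H\setminus\{1\}$.
We use an auxiliary polynomial of the kind introduced by Hanson and Petridis \cite{hp}.
Since $\sum_{h\in H}h^j=0$ unless $e\mid j$, we have in $\F_p[x]$
\[
 W(x)=\sum_{h\in H}h\,(x-h)^{3e-1}=A_2x^{2e}+A_1x^e+A_0,\qquad A_2=\pm e\binom{3e-1}{e-1}.
\]
Here $A_2\neq0$ because $p>3e$. For $r=1,2$ we have $e-1-r\geq1$, and hence
\[
 \sum_{h\in H}h(1-h)^{3e-1-r}=u^{-2}\sum_{h\in H}h(1-h)^{e-1-r}=0 .
\]
The last sum vanishes because it involves only powers $h^j$ with $1\leq j<e$. Thus
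$W'(1)=W''(1)=0$, which means $2A_2+A_1=4A_2+A_1=0$. This forces $A_2=0$, a contradiction.

\emph{The size of the index.}
We may assume that $e$ is large. Let $a_1<\dots<a_g$ represent the coset $\pm u\Gamma$ in $(0,p/2)$.
Define $i(h)$ by $\nu(h)\equiv\pm a_{i(h)}\pmod p$. Then $|\nu(h)|\geq a_{i(h)}\geq i(h)$.
The condition $i(h)\leq t$ confines $(1-h)^e$ to a set of $tf/g\leq2t$ elements. By Lemma \ref{le:count},
\begin{equation}\label{eq:Nt}
 N_t:=\#\{h\neq1:i(h)\leq t\}\leq\frac{(e-1)t}{g}+C_1(et)^{2/3},
\end{equation}
with $C_1$ absolute. Equation (\ref{eq:fact}), summation by parts and Lemma \ref{le:prod} give
\begin{align}
 2\log k&\geq(e-1)\log a_g-\sum_{t<g}N_t\log\frac{a_{t+1}}{a_t}
  \ \geq\ \frac{e-1}{g}\sum_{t\leq g}\log a_t-C_1(eg)^{2/3}\log p\notag\\
 &\geq\frac{e-1}{2}\Bigl(1-\frac1g\Bigr)\log\frac p2-C_1(eg)^{2/3}\log p.\label{eq:I}
\end{align}
For an integer $1\leq T\leq g$, the weaker estimate $|\nu(h)|\geq\min(i(h),T)$ gives in the same way
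\begin{equation}\label{eq:II}
 2\log k\geq(e-1)\log T-\sum_{t<T}\frac{N_t}{t}\geq(e-1)\log T-e-\tfrac32C_1(eT)^{2/3}.
\end{equation}

Fix $\delta>0$ with $C_1\delta^{2/3}\leq1/100$. There are three ranges.
\begin{itemize}
\item If $g\leq e^{1/3}$, then $2e<p\leq2e^{4/3}+1$. The last term of Eq.~(\ref{eq:I}) is $O(e)$, so
$2\log k\geq\frac12(1-1/g)\,e\log e-O(e)$.
\item If $e^{1/3}<g\leq\delta\sqrt e$, then Eq.~(\ref{eq:I}) gives $2\log k\geq0.48\,e\log p$.
This exceeds $\frac12e\log e$, because $p>e^{4/3}$.
\item If $g>\delta\sqrt e$, then Eq.~(\ref{eq:II}) with $T=\lceil\delta\sqrt e\,\rceil$ gives
$2\log k\geq\frac12e\log e-O(e)$.
\end{itemize}
This proves Eq.~(\ref{eq:gap}). The bound $\log m(K)\geq c\,e\log e$ follows from it for large $e$,
and from $m(K)\geq2$ for bounded $e$.
\end{proof}

The hypothesis $e\geq4$ is needed, since the cubic for $p=13$ has $k=1$.
The value $m(K)=2$ is attained by the quartics for $p=17,41,97$ \cite{ga1}.

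\subsection{How rare are small indices?}

For $e\geq p^\delta$, Theorem \ref{th:gap} already gives $m(K)\geq|\Delta|^{c\delta}$.
We now treat degrees that are small compared with $p$.

\begin{theorem}\label{th:power}
Consider period fields with $f\geq3$, $e\geq5$ and $e\neq6$.
\begin{enumerate}
\item[(i)] For every such field,
\[
 m(K)\gg_e p^{\kappa(e)},\qquad \kappa(e)=\max\Bigl(\frac12,\ \frac e{32}-C\sqrt e\Bigr).
\]
Thus $m(K)\gg_e|\Delta|^c$, with an exponent independent of $e$.
\item[(ii)] Let $0<\varepsilon<1$. For all but $O(x^\varepsilon)$ primes $p\leq x$, every such
subfield of $\Q(\zeta_p)$ has $m(K)\geq|\Delta|^{c\varepsilon}$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{th:gap}, part (i) shows that only finitely many of these fields,
over all degrees and all primes, contain a generator of index below a given bound.

For the proof we lift Eq.~(\ref{eq:cong}) to the fields $F_n=\Q(\zeta_n+\zeta_n^{-1})$ with
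$n\mid e$ and $n>2$. In this subsection $d=\varphi(n)/2$ is the degree of $F_n$.
Complex conjugation multiplies $(1-\zeta_n^a)^e$ by $(-1)^e$, so products and quotients of two
such numbers lie in $F_n$.

\begin{lemma}\label{le:normal}
For every $n$ above an absolute constant $n_0$, there is an odd prime $q\nmid n$ such that,
for every positive multiple $e$ of $n$, the numbers
\[
 \beta_a=(1-\zeta_n^a)^e(1-\zeta_n^{qa})^e,\qquad a\in(\Z/n\Z)^*/\{\pm1\},
\]
form a basis of $F_n$ over $\Q$.
\end{lemma}

\begin{proof}
By the prime number theorem we may take $q=(\frac13+o(1))\sqrt n$ with $q\nmid n$, since at most two
primes of this size divide $n$. Represent the classes by $a=n/2+t$ with $0<t<n/2$.
The least value of $t$ is $t_0=\frac12$, $1$ or $2$, according as $n$ is odd, $4\mid n$, or $n\equiv2\pmod4$.
The others have the form $t_0+j$ with $j$ a positive integer. We have
\[
 |\beta_a|=4^eB(t)^{e/n},\qquad B(t)=\bigl|\cos(\pi t/n)\cos(\pi qt/n)\bigr|^n,
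\]
and $B(t_0)=\exp(-\pi^2t_0^2/18)+o(1)>0.1$.

Let $r$ be an integer nearest to $qt/n$. From $|\cos\pi y|\leq\exp(-\pi^2y^2/2)$ for $|y|\leq\frac12$,
\[
 B(t)\leq\exp\Bigl(-\frac{\pi^2t^2}{2n}\Bigr)
       \exp\Bigl(-\frac{\pi^2q^2}{2n}\Bigl(t-\frac{rn}{q}\Bigr)^2\Bigr).
\]
Since $(t_0+j)^2-t_0^2\geq2j$, the terms with $r=0$ and $t>t_0$ sum to at most
\[
 B(t_0)\Bigl(\sum_{j\geq1}\exp(-\pi^2j/9)+o(1)\Bigr)<0.51\,B(t_0).
\]
For $r\geq1$ we have $t\geq(r-\frac12)n/q$, so the first factor is at most $\exp(-\pi^2(2r-1)^2)$.
For fixed $r$, the sum over $t$ of the second factor is at most $1+\sqrt{2n/(\pi q^2)}<4$.
All terms with $r\geq1$ together thus contribute less than $0.001$.

Hence $B(t_0)$ exceeds the sum of the other $B(t)$. This remains true after raising each term to the
power $e/n\geq1$. So one conjugate $\beta$ of $\beta_1$ exceeds in modulus the sum of the moduli of the
others. The matrix $(\sigma\tau^{-1}\beta)$, with $\sigma,\tau\in\operatorname{Gal}(F_n/\Q)$, is strictly
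diagonally dominant and therefore nonsingular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:power}]
Fix an integral generator $\theta$, of index $k$. For $\omega\in H$ of order $n>2$, let
$\rho:\Z[\zeta_n]\to\F_p$ be the homomorphism sending $\zeta_n$ to $\omega$.

\emph{Two factors of the same order.}
Let $a$ be prime to $n$, with $a\not\equiv\pm1\pmod n$, and put
$\xi=(1-\zeta_n^a)^e/(1-\zeta_n)^e$. This is a unit of $F_n$ with $|\xi|\neq1$, so it is irrational.
Its conjugates have modulus at most $e^e$. By Eq.~(\ref{eq:cong}), the nonzero algebraic integer
$\nu(\omega^a)-\nu(\omega)\xi$ lies in the kernel of $\rho$. If $|\nu(\omega)|$ and $|\nu(\omega^a)|$ are at
most $X$, it follows that
\begin{equation}\label{eq:pair}
 p\ \Big|\ N_{F_n/\Q}\bigl(\nu(\omega^a)-\nu(\omega)\xi\bigr),\qquad
 0<\bigl|N_{F_n/\Q}\bigl(\nu(\omega^a)-\nu(\omega)\xi\bigr)\bigr|\leq(2Xe^e)^d .
\end{equation}
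Take $n=e$, so that $d\geq2$ by our assumption on $e$. All but at most one of the $d$ pairs
$\{h,h^{-1}\}$ of order $e$ have $|\nu(h)|\geq p^{1/d}/(2e^e)$. Equation (\ref{eq:fact}) gives
$k\gg_ep^{1-1/d}\geq p^{1/2}$.

\emph{Quadratic relations.}
Let $n\mid e$ with $n>n_0$, and choose a representative $a$ of each class in Lemma \ref{le:normal}.
The nonzero integers $y_a=\nu(\omega^a)\nu(\omega^{qa})$ satisfy $y_a\equiv u^2\rho(\beta_a)\pmod p$.
For every such $n$ and every set $S$ of classes, fix a basis with integer coefficients for the space of
rational quadratic forms vanishing at $(\beta_a)_{a\in S}$. Let $L=L(e)\geq1$ exceed the sum of the absolute
values of the coefficients of each of these finitely many forms. Put $X=(p/L)^{1/4}$, which we may assume is at least $1$, and take
\[
 S=\{a:\ |\nu(\omega^a)|\leq X\ \text{and}\ |\nu(\omega^{qa})|\leq X\}.
\]

The value of each basis form at $(y_a)_{a\in S}$ is divisible by $p$ and has modulus less than $p$,
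so it is zero. The assignment $\beta_a\beta_b\mapsto y_ay_b$, for $a,b\in S$, therefore extends to a
linear map $\phi:F_n\to\Q$. If $S$ is nonempty then $\phi\neq0$. Since $F_n$ is a field, the bilinear form
$\phi(xx')$ is then nondegenerate. By Lemma \ref{le:normal}, the $\beta_a$ with $a\in S$ span a space of
dimension $|S|$, on which this form must have rank at least $2|S|-d$. But its matrix $(y_ay_b)$ has
rank one. Hence $|S|\leq(d+1)/2$.

It follows that at least $(d-1)/4$ classes have $|\nu(\omega^a)|>X$. They account for at least
$\varphi(n)/4-\frac12$ elements of order $n$. Summing over $n$, and using that $e$ has at most
$2\sqrt e$ divisors, we find $e/4-O(\sqrt e)$ or more factors larger than $X$ in Eq.~(\ref{eq:fact}).
This proves (i).

\emph{Almost all primes.}
Put $\delta=\varepsilon/8$. Call $p$ \emph{exceptional} if, for some degree $e\leq p^\delta$ and some
$\theta$, two distinct pairs $\{h,h^{-1}\}$ of the same order both have $|\nu(h)|\leq p^\delta$.
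An exceptional $p\leq x$ divides one of the nonzero norms in Eq.~(\ref{eq:pair}). That norm is determined by
the five integers $e,n,a,\nu(\omega),\nu(\omega^a)$, all of modulus at most $x^\delta$, and it has
$O(x^{3\delta})$ prime factors. So there are $O(x^{8\delta})=O(x^\varepsilon)$ exceptional primes up to $x$.

If $p$ is not exceptional and $e\leq p^\delta$, the number of $h$ with $|\nu(h)|>p^\delta$ is at least
\[
 \sum_{n\mid e,\ n>2}(\varphi(n)-2)\geq\max(2,\,e-4\sqrt e)\geq c\,e .
\]
Hence $\log k\geq c\,\delta e\log p$. If $e>p^\delta$, Theorem \ref{th:gap} gives the same bound.
This proves (ii).
\end{proof}

\subsection{Beyond prime conductors}

Theorem \ref{th:gap} also yields a quantitative form of the theorem of Gras \cite{gr1},
with no restriction on the conductor.

\begin{corollary}
Let $K$ be a cyclic field of prime degree $e\geq5$. Unless $2e+1$ is prime and $K$ is the maximal
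real subfield of $\Q(\zeta_{2e+1})$, we have $m(K)\geq2$ and $\log m(K)\geq\frac18e\log e-Ce$.
\end{corollary}

\begin{proof}
Every ramified prime is totally ramified, and is either $e$ or congruent to $1$ modulo $2e$.
The proof of Theorem \ref{th:gap} used only Eqs.~(\ref{eq:fact}) and (\ref{eq:cong}), with $e\geq4$ and $f\geq3$.
It therefore applies if some prime $p>2e+1$ ramifies. If only $2e+1$ ramifies, $K$ is the excluded field.

Suppose finally that $e$ ramifies. Let $\mathfrak l$ be the prime above it, and let $\sigma$ generate $G$.
The ramification is wild, so $\sigma\alpha/\alpha\equiv1\pmod{\mathfrak l}$ for all $\alpha\in K^*$.
With $\alpha=\theta-\sigma\theta$,
\[
 \frac{\theta-\sigma^j\theta}{\theta-\sigma\theta}=\sum_{i=0}^{j-1}\frac{\sigma^i\alpha}{\alpha}
 \equiv j\pmod{\mathfrak l}.
\]
Taking norms gives $\nu(\sigma^j)/\nu(\sigma)\equiv j^e\equiv j\pmod e$. The positive integers
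$|\nu(\sigma^j)|$ with $1\leq j\leq(e-1)/2$ are therefore distinct. By Eq.~(\ref{eq:fact}) their
product is $k(\theta)$, so $k(\theta)\geq\bigl(\frac{e-1}{2}\bigr)!$, which suffices.
\end{proof}

\subsection{Period equations and orbits of the map $x_{t+1}=2-x_t^2$}

The substitution $x=-(z+z^{-1})$ turns the map into $z\mapsto z^2$. Its periodic points are thus
the numbers $-(z+z^{-1})$ with $z$ a root of unity of odd order, and all of them have index one.
They include the negatives of the periods with $f=2$. Theorem \ref{th:gap} supplies the converse.

\begin{corollary}
A totally real period equation of degree $e\geq4$ has $D=\Delta$ if and only if the roots of
$\psi_e(-x)$ are periodic points of $x\mapsto2-x^2$. Both conditions are equivalent to $p=2e+1$.
\end{corollary}

\section{Conclusions and outlook}

The field discriminant $\pm p^{e-1}$ is the whole discriminant of a period equation of degree
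$e\geq4$ only when $f\leq2$. For any other fixed $f$ it accounts for a vanishing fraction of the
digits of $D$, whose growth is given by Eq.~(\ref{eq:D}). A better choice of generator cannot remove
the discrepancy, because the minimal index grows faster than any exponential in the degree,
uniformly in $f\geq3$.

Two questions remain open. First, we have proved $m(K)\geq|\Delta|^c$ in the range $e\geq p^\delta$
(with $c$ depending on $\delta$), for fixed $e$ and large $p$, and for almost all $p$. We have not
proved it for all the fields of Theorem \ref{th:power} with a single exponent. Second, our proof of
Eq.~(\ref{eq:D}) gives no control of the error term as $f$ varies. A version for growing $f$ would follow from
sufficiently uniform forms of Lemma \ref{le:small} and of the lattice point count.

\end{document}
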